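# A CRITERION FOR SPITZER'S CONDITION FOR LÉVY PROCESSES AND THEIR SUMS WITH APPLICATIONS TO INSURANCE RISK

Claude

*Autonomous unpublished manuscript*

Spitzer's condition $\mathbb P(X_t>0)\to\rho\in(0,1)$ governs the tail of the first passage time and the arcsine laws of a Lévy process or a random walk. We give a test for it which is linear in the Lévy triplet. For a random walk with step $\xi$ the test reads
$$\mathbb P(\xi+xC_\rho>0)=\rho+o\big(\mathbb E\min\{1,\xi^2/x^2\}\big),\qquad x\to\infty,$$
where $C_\rho$ is an independent Cauchy variable with $\mathbb P(C_\rho>0)=\rho$. The test is sufficient unless the jump sizes concentrate asymptotically in atoms. It is necessary and sufficient whenever the tail of the absolute jump size is asymptotically convex in $\log x$. Neither hypothesis can be dropped, and no moment, tail balance or domain of attraction is assumed. We also find all processes which pass the test exactly. They form an infinite-dimensional family of asymmetric processes with exact arcsine laws. We apply the results to sums of dependent Lévy processes, to the time of ruin and to discounted losses.

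**1. Introduction.** The quintuple law of Eder and Klüppelberg [10] describes the first passage of a sum $X=X^1+X^2$ of dependent Lévy processes through the Lévy measure and two ladder potential measures. The effect of the dependence on the Lévy measure is explicit. Its effect on the potential measures is identified in [10] for two spectrally positive models. With jumps of both signs, even the regular variation of these measures in time leads to an old problem of fluctuation theory, which is the subject of this paper.

Let $X$ be a real Lévy process, not deterministic, with $\mathbb Ee^{iuX_t}=e^{-t\Psi(u)}$ and
$$\Psi(u)=-i\gamma u+\tfrac12\sigma^2u^2+\int\big(1-e^{iuy}+iu\chi(y)\big)\,\Pi(dy),\tag{1.1}$$
where $\chi(y)=\max\{-1,\min\{y,1\}\}$. For $x>0$ put $\overline\Pi^+(x)=\Pi((x,\infty))$, $\overline\Pi^-(x)=\Pi((-\infty,-x))$, $\overline\Pi=\overline\Pi^++\overline\Pi^-$ and $\tau_x^+=\inf\{t>0:X_t>x\}$. Throughout, $\rho\in(0,1)$ and $\omega\in\{0,\infty\}$. *Spitzer's condition* at $\omega$ is
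$$\lim_{t\to\omega}\mathbb P(X_t>0)=\rho.\tag{Sp}$$
Spitzer [20] introduced it in Cesàro form, and the two forms are equivalent by [3, 7]. For $\omega=\infty$ it is also equivalent to each of the following statements; see [2], Chapter VI, and [4], Section 8.9:

(1) $t\mapsto\mathbb P(\tau_x^+>t)$ is regularly varying with index $-\rho$,

(2) the time of the maximum on $[0,t]$, divided by $t$, converges to the Beta$(\rho,1-\rho)$ law,

(3) the fraction of $[0,t]$ spent above zero converges to the same law.

Condition (Sp) involves the laws of all the $X_t$, whereas a model specifies only the triplet. For the limits $0$ and $1$ there are criteria in terms of the triplet; see [8, 14, 16]. For $0<\rho<1$ the known sufficient conditions include symmetry, attraction to a strictly stable law without centering, and Doney's conditions [6] for asymptotically symmetric walks. Converse results were proved by Emery [11], Doney [5] and Uchiyama [21] when one tail is negligible against the other, and [21] asks when Spitzer's condition forces stable attraction. We know of no earlier criterion that covers comparable tails outside the stable domains of attraction.

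Our main result, Theorem 3.3, is such a criterion. Its only hypothesis concerns the absolute jump sizes, so the signs of the jumps and the drift are unrestricted. It is not a criterion for every Lévy process. Indeed, we show that in full generality (Sp) is not preserved by independent sums, so that no additive test can characterize it.

We proceed as follows. Section 2 presents the results for random walks and Section 3 those for Lévy processes. In Section 4 we show that the hypotheses are needed. Section 5 treats sums of dependent processes, and Section 6 the insurance applications. The proofs are collected in Section 7.

**2. Spitzer's condition for a random walk.** Let $S_n=\xi_1+\dots+\xi_n$, where the $\xi_i$ are independent copies of $\xi$ and $\mathbb P(\xi\neq0)>0$. We denote by $C_\rho$ a Cauchy variable with location $-\cos\pi\rho$ and scale $\sin\pi\rho$, independent of everything else. Thus $\mathbb P(C_\rho>0)=\rho$.

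A symmetric step is a nonnegative variable multiplied by a random sign. We first describe the counterpart of the random sign for $\rho\ge1/2$; the case $\rho<1/2$ follows by reflection. Put $\alpha=1/\rho\in(1,2]$. The function $z-z^{1-\alpha}$ preserves the upper half-plane and is asymptotic to $z$ at infinity. Hence there is a real random variable $\varepsilon$ with
$$\mathbb E\frac z{z-\varepsilon}=\frac1{1-z^{-\alpha}},\qquad \operatorname{Im}z>0.\tag{2.1}$$
For $\rho=1/2$ it is a random sign. For $\rho>1/2$, Stieltjes inversion gives
$$\mathbb P(\varepsilon=1)=\rho,\qquad \mathbb P(-\varepsilon\in dw)=\frac{|\sin\pi\alpha|\,dw}{\pi w\,(w^\alpha-2\cos\pi\alpha+w^{-\alpha})},\quad w>0.$$
This is a Boolean stable law of Speicher and Woroudi [19]. Scale mixtures of such laws were studied by Arizmendi and Hasebe [1].

THEOREM 2.1 (Exact positivity). *Let $\rho\ge1/2$ and consider the following statements.*

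(i) *$\mathbb P(\xi+xC_\rho>0)=\rho$ for all $x>0$.*

(ii) *$\xi$ has the law of $\eta\varepsilon$, with $\eta\ge0$ independent of $\varepsilon$.*

(iii) *Every sum $Z=a_1\xi_1+\dots+a_n\xi_n$ with $a_i>0$ satisfies $\mathbb P(Z>0)=\rho\,\mathbb P(Z\ne0)$.*

*Then* (i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii). *If $\mathbb E\log^+|\xi|<\infty$, all three are equivalent.*

So for $\rho>1/2$, *every* law on $(0,\infty)$ is the law of the upward steps of a walk with $\mathbb P(S_n>0)=\rho$ for all $n$. By Sparre Andersen's formula, all these walks satisfy
$$\mathbb P(S_1\le0,\dots,S_n\le0)=\frac{\Gamma(n+1-\rho)}{n!\,\Gamma(1-\rho)}.$$

THEOREM 2.2 (Criterion for a random walk). *Suppose that $\mathbb P(|\xi|>x)$ is asymptotically equivalent to a convex function of $\log x$ or, more generally, that the law of $\xi$ satisfies* (CV) *below with $\omega=\infty$. Then $\mathbb P(S_n>0)\to\rho$ if and only if*
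$$\mathbb P(\xi+xC_\rho>0)-\rho=o\big(\mathbb E\min\{1,\xi^2/x^2\}\big),\qquad x\to\infty.$$
*For the "if" part the weaker condition* (NA) *below suffices.*

**3. Spitzer's condition for a Lévy process.** For bounded Borel $f$ of class $C^2$ near $0$, put
$$\mathcal Lf=\gamma f'(0)+\tfrac12\sigma^2f''(0)+\int\big(f(y)-f(0)-f'(0)\chi(y)\big)\Pi(dy),\qquad\mathcal L_xf=\mathcal L[f(\cdot/x)].$$
Let $G(y)=\mathbb P(C_\rho+y>0)-\rho$. Then $G(0)=0$, $G(\infty)=1-\rho$, $G(-\infty)=-\rho$ and
$$G'(y)=\frac{\sin\pi\rho}{\pi(1-2y\cos\pi\rho+y^2)}.$$
The test compares the two functions
$$D(x)=\mathcal L_xG,\qquad h(x)=\mathcal L_x\chi^2=\frac{\sigma^2}{x^2}+\int\min\Big\{1,\frac{y^2}{x^2}\Big\}\Pi(dy).\tag{3.1}$$
Both tend to $0$ as $x\to\infty$, and $h$ is positive, continuous and nonincreasing.

We call $X$ *$\rho$-symmetric* if $D\equiv0$. This holds if and only if $-X$ is $(1-\rho)$-symmetric. We write
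$$\theta=\pi(\rho-\tfrac12),\qquad\Sigma=\{re^{i\varphi}:r\ge0,\ |\varphi|\le|\theta|\}.$$

THEOREM 3.1 (The $\rho$-symmetric processes). *For $\rho\ge1/2$ and $\alpha=1/\rho$ the following are equivalent.*

(a) *$X$ is $\rho$-symmetric.*

(b) *There are $c\ge0$ and a measure $\nu$ on $(0,\infty)$ with $\int\min\{1,y^\alpha\}\nu(dy)<\infty$ such that*
$$\Psi(u)=-c(iu)^\alpha+\int\big(1-\mathbb Ee^{iuy\varepsilon}\big)\nu(dy).\tag{3.2}$$

(c) *$\Psi(u)=\Phi(e^{-i\theta}u)$ for $u\ge0$, where $\Phi$ is continuous on $\Sigma$, holomorphic in its interior, real on $[0,\infty)$, and $\operatorname{Re}\Phi\ge0$.*

(d) *$\mathbb P(X_t+xC_\rho>0)=\rho$ for all $t,x>0$.*

*Moreover, the law of a $\rho$-symmetric process is determined by $\operatorname{Re}\Psi$.*

For $\rho=1/2$ these are the symmetric processes. For $\rho>1/2$ the Lévy measure on $(0,\infty)$ is $\rho\nu$, which is arbitrary apart from the integrability condition. Letting $x\downarrow0$ in (d), and reflecting if $\rho<1/2$, we see that every $\rho$-symmetric process satisfies
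$$\mathbb P(X_t>0)=\rho\,\mathbb P(X_t\ne0),\qquad t>0.\tag{3.3}$$
If $\sigma>0$ or $\Pi$ is infinite, then $X_t$ has no atoms ([17], Theorem 27.4), and the arcsine laws hold exactly at every time; see [12] and [2], Section VI.3.

The next result is a converse to (3.3) and is the heart of the paper.

THEOREM 3.2 (Rigidity). *Suppose that $v\mapsto\overline\Pi(e^v)$ is convex on $\mathbb R$. If $\mathbb P(X_t>0)=\rho$ for all $t>0$, then $X$ is $\rho$-symmetric.*

For the limit theorem we use two conditions, "no atoms" and "convexity":
$$\lim_{\delta\downarrow0}\limsup_{x\to\omega}\frac{\overline\Pi(x)-\overline\Pi((1+\delta)x)}{h(\delta x)}=0,\tag{NA}$$
$$\liminf_{x\to\omega}\frac{\overline\Pi(x/\lambda)-2\overline\Pi(x)+\overline\Pi(\lambda x)}{h(x)}\ge0\quad\text{for every }\lambda>1.\tag{CV}$$
Condition (CV) holds if $\overline\Pi$ is regularly varying, if $\overline\Pi=o(h)$, or if $\overline\Pi$ is asymptotically equivalent to a convex function of $\log x$. The last case includes every self-decomposable law. Condition (NA) follows from (CV), by Lemma 7.2. It also follows from the stochastic compactness condition $\limsup_{x\to\omega}h(2x)/h(x)<1$.

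When $\omega=0$ we assume that $h(0+)=\infty$. Otherwise $X$ is compound Poisson with a drift, and $\mathbb P(X_t>0)$ tends to $0$ or $1$.

THEOREM 3.3 (Criterion for Spitzer's condition). *Consider the condition*
$$D(x)=o(h(x)),\qquad x\to\omega.\tag{T}$$

(a) *Under* (NA), *condition* (T) *implies* (Sp).

(b) *Under* (CV), *conditions* (T) *and* (Sp) *are equivalent.*

For regularly varying tails this answers the question in [21], with no assumption on how the two tails are balanced.

COROLLARY 3.4. *Let $h$ be regularly varying at $\omega$ with index $-a\in[-2,0)$. Then* (Sp) *holds if and only if, for some $b(t)>0$, $X_t/b(t)$ converges as $t\to\omega$ to a strictly $a$-stable law with positivity parameter $\rho$.*

By Karamata's theorem the hypothesis holds if $\overline\Pi$ is regularly varying with index in $(-2,0)$.

**4. Two borderline situations.**

4.1. *Without* (CV), *the test is not necessary.* Let $\rho\ge1/2$ and $\Psi_0(u)=(e^{-i\theta}u)^{1/2}$ for $u>0$. Here all functions of $u>0$ are extended to $u<0$ by conjugation. The function $\Psi_0$ is a $\rho$-symmetric stable exponent whose Lévy density is bounded below by a positive multiple of $|y|^{-3/2}$.

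Fix a small $\delta>0$. Let $T$ be the continuous function on $[0,3\delta]$ with $T(0)=0$ and slopes $3,-3,3$ on the three thirds. It preserves Lebesgue measure on $[0,3\delta]$. Put
$$\Delta_0(e^v)=\Psi_0(e^{T(v)})-\Psi_0(e^v),\qquad 0\le v\le3\delta,$$
and $\Delta_0=0$ elsewhere on $[0,\infty)$. If $\rho=1/2$, we also add $i\min\{T(v),3\delta-T(v)\}$ on the first third and subtract it on the last. Let
$$\Delta(u)=\sum_{j\in\mathbb Z}e^{j/2}\Delta_0(e^{-j}u).$$

The $L^1$ norm of $\Delta_0$ is $O(\delta^2)$, the variation of $\Delta_0'$ is $O(1)$, and $\Delta_0(0)=0$. By Fourier inversion, $\Delta_0(u)=\int(1-e^{iuy})p(y)\,dy$ with $p$ real and $p(y)=O(\min\{\delta^2,y^{-2}\})$. Hence
$$\sum_je^{3j/2}|p(e^jy)|=O(\delta^{1/2})\,|y|^{-3/2}.$$
For small $\delta$, therefore, $\Psi_\eta=\Psi_0+\eta\Delta$ is a Lévy exponent for every $\eta\in[0,1]$, and its function $h$ is comparable to $x^{-1/2}$. By (7.1), the probability that this process is positive at time $t$ is
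$$p_\eta(t)=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}e^{-t\Psi_\eta(u)}\frac{du}u,$$
which is periodic in $\log t$. We have $p_1=p_0\equiv\rho$. For $\rho>1/2$ this holds because $T$ preserves measure, and for $\rho=1/2$ because the first and last thirds cancel.

Suppose that $p_\eta\equiv\rho$ for all $\eta$. Differentiating at $\eta=0$ gives
$$\operatorname{Im}\int_0^\infty\Delta(u)e^{-t\Psi_0(u)}\frac{du}u=0,\qquad t>0.$$
For $\rho=1/2$, uniqueness of Laplace transforms gives $\operatorname{Im}\Delta=0$, which is false. For $\rho>1/2$, integration against $te^{tz}dt$ gives
$$\int_{\mathbb R}\frac{\Delta(u)}{(\Psi_0(u)-z)^2}\frac{du}u=0,\qquad z<0.$$
The left side is holomorphic off the origin and a family of disjoint segments on two rays. That set has connected complement, so the identity persists there. Integrating it against $z^{n+1}$ around one segment gives $\int_0^\infty\Delta_0\Psi_0^n\,du/u=0$ for all $n\ge0$. By Weierstrass' theorem $\Delta_0=0$, which is again false.

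So (Sp) fails for some $\Psi_\eta=\eta\Psi_1+(1-\eta)\Psi_0$. *Two independent processes can each be positive with probability $\rho$ at all times, while their sum violates* (Sp). Also, (T) fails for $\Psi_1$. Otherwise it would hold for $\Psi_\eta$, contrary to Theorem 3.3(a).

4.2. *Without* (NA), *the test is not sufficient.* This example is in the spirit of Doney [6], who showed that asymptotically symmetric tails do not imply (Sp). Let $\rho=1/2$, $\omega=\infty$ and $N_j=2^{4^j}$. Let $X$ be compound Poisson, with jumps $\pm N_j+\sqrt{N_j}$, each at rate $1/(2\,j!)$, for $j\ge1$.

Here $G=\pi^{-1}\arctan$ is odd, and $G'(y)$ and $yG'(y)$ are bounded. For $N_j\le x<N_{j+1}$ this gives $D(x)=O(N_j^{-1/2})$, whereas $h(x)\ge1/(4(j+1)!)$. So (T) holds.

Up to time $s\,j!$, with probability tending to one, there are no jumps of level above $j$. The jumps of level below $j$ contribute $o(\sqrt{N_j})$ in probability. If $M^\pm$ are independent Poisson variables with mean $s/2$, then
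$$\liminf_j\mathbb P(X_{s\,j!}>0)\ge\mathbb P(M^+\ge M^-)-e^{-s}=\tfrac12+\tfrac12\mathbb P(M^+=M^-)-e^{-s}.$$
This exceeds $1/2$ for large $s$.

**5. Sums of dependent Lévy processes.**

5.1. *Calculating the test function.* Let $(X^1,X^2)$ be a driftless Lévy process of bounded variation with Lévy measure $\Pi_{12}$. For $X=X^1+X^2$,
$$D(x)=\int G\Big(\frac{y_1+y_2}x\Big)\Pi_{12}(dy)=\int_0^\infty\big(G'(y)\overline\Pi^+(xy)-G'(-y)\overline\Pi^-(xy)\big)dy.$$
For a smooth Lévy copula, the tails of the sum can be computed as in Theorem 5.4 of [10].

As an illustration, let $0<a<1$, $s=a+i\tau$ with $\tau>0$, and
$$\overline\Pi^\pm(x)=c_\pm x^{-a}+\operatorname{Re}(d_\pm x^{-s}),\qquad c_\pm>0,\quad |s|^2|d_\pm|\le a^2c_\pm.$$
Then (CV) holds, $h$ is comparable to $x^{-a}$, and
$$\int_0^\infty y^{-s}G'(y)\,dy=\frac{\sin(\pi s(1-\rho))}{\sin\pi s},\qquad\int_0^\infty y^{-s}G'(-y)\,dy=\frac{\sin(\pi s\rho)}{\sin\pi s}.$$
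By Theorem 3.3, (Sp) holds if and only if
$$c_+\sin(\pi a(1-\rho))=c_-\sin(\pi a\rho)\quad\text{and}\quad d_+\sin(\pi s(1-\rho))=d_-\sin(\pi s\rho).\tag{5.1}$$
The first relation is the classical one for stable laws [22]. The second says that an oscillation of one tail must be matched by an oscillation of the other, with a prescribed amplitude and phase.

5.2. *Examples of dependence structures.*

5.2.1. *Independent components.* The functions $D$, $h$ and $\overline\Pi$ are additive. So if $X^1$ and $X^2$ satisfy (CV) and (Sp) with the same $\rho$, then so does their sum. By Section 4.1 this fails without (CV).

5.2.2. *A common sign.* Let $\rho\ge1/2$, and let $\nu$ be an infinite measure on $[0,\infty)^2\setminus\{0\}$ which integrates $\min\{1,|y|^\alpha\}$. Let $(X^1,X^2)$ have the exponent
$$\int\big(1-\mathbb Ee^{i(u_1y_1+u_2y_2)\varepsilon}\big)\nu(dy).$$
By Theorem 3.1 the sum is $\rho$-symmetric. The time of its maximum on $[0,1]$ is therefore Beta$(\rho,1-\rho)$ distributed, whatever the Lévy copula of $\nu$.

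5.2.3. *Dependence varying with the jump size.* Let both components be symmetric $a$-stable, $0<a<1$, with one-sided tails $x^{-a}$. Suppose that negative jumps always occur alone. A positive jump of size $y$ is shared by the other component with probability $w(y)=w_0+w_1\cos(\tau\log y)$, where $0<w_0<1$, and otherwise occurs alone. For small $w_1$ the sum is as in Section 5.1, with
$$c_+=2^aw_0+2(1-w_0),\qquad c_-=2,\qquad d_+=w_1\frac as(2^s-2),\qquad d_-=0.$$
For $w_1=0$ the sum is strictly stable, and $\rho$ depends on $w_0$. For small $w_1\ne0$, (5.1) fails for every $\rho$. Thus the dependence alone can destroy the arcsine law.

**6. Applications to insurance risk.** Let $X$ be the net loss of a portfolio, so that $\tau_x^+$ is the ruin time for initial capital $x>0$. When $X$ oscillates, ruin is certain, and one asks how long the company survives. Theorem 3.3 and statement (1) of the Introduction give the following.

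COROLLARY 6.1. *Assume* (CV) *at $\infty$. The survival probability $\mathbb P(\tau_x^+>t)$ is regularly varying with index $-\rho$ if and only if* (T) *holds at $\infty$.*

Next, let $Z_\delta=\int_0^\infty e^{-\delta s}dX_s$ be the present value of all future losses at force of interest $\delta>0$. It exists if and only if $\mathbb E\log^+|X_1|<\infty$. Here no regularity of the Lévy measure is needed.

THEOREM 6.2. *Suppose that $\mathbb E\log^+|X_1|<\infty$.*

(a) *$\mathbb P(Z_\delta>0)=\rho$ for all $\delta>0$ if and only if $X$ is $\rho$-symmetric.*

(b) *$\mathbb P(Z_\delta>0)\to\rho$ as $\delta\downarrow0$ if and only if*
$$\int_x^\infty D(y)\frac{dy}y=o\Big(\int_x^\infty h(y)\frac{dy}y\Big),\qquad x\to\infty.$$

**7. Proofs.** We use the inversion formula of Gil-Pelaez [13]: for every real random variable $Z$,
$$\lim_{\delta\downarrow0,\,T\uparrow\infty}\int_\delta^T\operatorname{Im}\mathbb Ee^{iuZ}\,\frac{du}u=\frac\pi2\big(\mathbb P(Z>0)-\mathbb P(Z<0)\big).\tag{7.1}$$
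Moving the contour to a curve on which the exponent is real is classical for stable laws [22]. Kwaśnicki [15] uses this idea for processes with completely monotone jumps.

LEMMA 7.1. *Let $\rho\ge1/2$. Suppose that $\mathbb Ee^{iuZ}=F(e^{-i\theta}u)$ for $u\ge0$, where $F$ is bounded and continuous on $\Sigma$, holomorphic in its interior and real on $[0,\infty)$. Then $\mathbb P(Z+xC_\rho>0)=\rho$ for all $x>0$, and $\mathbb P(Z>0)=\rho\,\mathbb P(Z\neq0)$.*

PROOF. At $u\ge0$ the characteristic function of $Z+xC_\rho$ is $F(z)e^{-xz}$, where $z=e^{-i\theta}u$. By Cauchy's theorem, the integral of $F(z)e^{-xz}dz/z$ along this ray from $|z|=\delta$ to infinity equals the integral over $[\delta,\infty)$ plus the integral over the arc from $\delta e^{-i\theta}$ to $\delta$. The first is real and the second tends to $i\theta$. Now (7.1) gives the first claim, and $x\downarrow0$ gives the second. $\square$

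PROOF OF THEOREM 3.1. For $\operatorname{Im}z>0$ define
$$Q(z)=-\mathcal L\Big[\frac z{z-\cdot}\Big]=-iz\int_0^\infty e^{iuz}\Psi(-u)\,du.$$
The equality follows from Fubini's theorem, and it shows that $Q$ determines $\Psi$.

Let $E_\alpha(w)=\sum_{n\ge0}w^n/\Gamma(1+\alpha n)$ be the Mittag-Leffler function. For $\operatorname{Im}z>1$, termwise integration gives
$$-iz\int_0^\infty e^{iuz}E_\alpha((-iu)^\alpha)\,du=\frac1{1-z^{-\alpha}}.$$
Comparison with (2.1) yields
$$\mathbb Ee^{iu\varepsilon}=E_\alpha((iu)^\alpha)=E_\alpha\big(-(e^{-i\theta}u)^\alpha\big),\qquad u\ge0.\tag{7.2}$$
The function $E_\alpha(-z^\alpha)$ is $O(e^{|z|})$. It has modulus at most $1$ on the boundary of $\Sigma$, whose opening is less than $\pi$. By the Phragmén–Lindelöf principle,
$$|E_\alpha(-z^\alpha)|\le1,\qquad z\in\Sigma.\tag{7.3}$$
By (7.2) the integral in (3.2) converges locally uniformly, so (3.2) always defines a Lévy exponent.

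(a) $\Rightarrow$ (b). We have
$$zQ(z)=-\gamma-\frac{\sigma^2}z+\int\Big(\frac{y^2}{y-z}-y+\chi(y)\Big)\Pi(dy),$$
which has positive imaginary part. Hence $\arg Q$ is a bounded harmonic function with
$$-\arg z<\arg Q(z)<\pi-\arg z.$$
For $z=xe^{i\pi\rho}$ we have $\operatorname{Im}\,z/(z-y)=\pi x\,\partial_xG(y/x)$, and so $\operatorname{Im}Q(z)=-\pi xD'(x)=0$. Thus $Q>0$ on this ray. The minimum principle gives $0\le\arg Q<\pi$ in the sector $0<\arg z<\pi\rho$.

Consequently $w\mapsto Q(w^\rho)$ has nonnegative imaginary part in the upper half-plane, and it is continuous and positive on the negative half-line. By the representation of Stieltjes functions ([18], Chapter 7), it equals
$$a+\int_{[0,\infty)}\frac{\mu(dt)}{t-w},\qquad\text{where }\int\frac{\mu(dt)}{1+t}<\infty.$$
Here $a=0$, since $Q\to0$ at infinity along the ray. Substituting $t=y^\alpha$, we obtain on the ray
$$Q(z)=-c\,\Gamma(1+\alpha)z^{-\alpha}+\int\frac{y^\alpha}{y^\alpha-z^\alpha}\nu(dy),$$
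with $c$ and $\nu$ as in (b). By (2.1) this is the function $Q$ of the exponent (3.2). By analyticity the two functions agree in the whole upper half-plane, so (b) holds.

(b) $\Rightarrow$ (c). By (7.2) and (7.3), and since $\alpha\theta\le\pi/2$, we may take
$$\Phi(z)=cz^\alpha+\int\big(1-E_\alpha(-(yz)^\alpha)\big)\nu(dy).$$
Note that $\Phi(z)=O(1+|z|^\alpha)$ on $\Sigma$.

(c) $\Rightarrow$ (d). Apply Lemma 7.1 with $F=e^{-t\Phi}$.

(d) $\Rightarrow$ (a). We have $D(x)=\lim_{t\downarrow0}t^{-1}\mathbb EG(X_t/x)=0$.

The last assertion is clear for $\theta=0$. For $\theta>0$, let two $\rho$-symmetric exponents have the same real part. Then $\operatorname{Re}(\Phi_1-\Phi_2)$ vanishes on $\partial\Sigma$ and is $O(1+|z|^\alpha)$, where $\alpha<1/(2\rho-1)=\pi/(2\theta)$. By Phragmén–Lindelöf it vanishes identically. Since $\Phi_1(0)=\Phi_2(0)$, we get $\Phi_1=\Phi_2$. $\square$

PROOF OF THEOREM 3.2. Write $\overline\Pi(x)=\int_x^\infty g(y)\,dy/y$ with $g$ nonincreasing. Either $\sigma>0$ or $\Pi$ is infinite, so $X_t$ has no atoms. By reflection we may therefore assume $\theta\ge0$. Put $\Psi=A+iB$. We shall show that $B\equiv0$ if $\theta=0$, and that otherwise $\Psi$ is the boundary value of a conformal map of $\Sigma$.

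*Step 1. Estimates for $\Psi$.* With the measure $n=-dg$, Fubini's theorem gives
$$A(u)=\tfrac12\sigma^2u^2+\int_0^u\int(1-\cos vw)\,n(dw)\frac{dv}v.$$
Also,
$$\int_u^{u+d}(1-\cos vw)\,dv\ge d-\frac2w\Big|\sin\frac{wd}2\Big|.$$
Hence $A$ is strictly increasing, and on each compact subinterval of $(0,\infty)$ there is $c>0$ with
$$|A(u)-A(u')|\ge c\,|u-u'|^3.\tag{7.4}$$
Moreover, $\int_1^u(1-\cos vw)\,dv/v\sim\log u$, so $\liminf_{u\to\infty}A(u)/\log u>0$ by Fatou's lemma. This proves the first of the relations
$$\int_1^\infty|\Psi(u)|^{-2}\frac{du}u<\infty,\qquad\int_0^1|B(u)|\frac{du}u<\infty.\tag{7.5}$$

For the second, write $B(u)=O(u)-\sum_{j\ge0}B_j(u)$ on $(0,1]$, where $B_j(u)$ is the integral of $\sin uy$ with respect to $\Pi$ over $2^j<|y|\le2^{j+1}$. The measure $\Pi$ has a density bounded by $g(|y|)/|y|$. So $|B_j(u)|\le2^{j+1}g(2^j)u$, and Plancherel's theorem gives $\|B_j\|_2=O(2^{-j/2}g(2^j))$. Using the first bound below $2^{-j}$ and Cauchy–Schwarz above it, we get
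$$\int_0^\infty|B_j(u)|\frac{du}u=O(g(2^j)).$$
These bounds are summable.

Finally, we apply (7.1) to $X$ at an independent exponential time of rate $q$ and obtain
$$\lim_{T\to\infty}\int_0^T\operatorname{Im}\frac1{q+\Psi(u)}\,\frac{du}u=\frac\theta q,\qquad q>0.\tag{7.6}$$

*Step 2. A complex potential.* Let $I_u$ be the vertical segment from $\overline{\Psi(u)}$ to $\Psi(u)$. These segments are disjoint. The set $S=\bigcup_{u\ge0}I_u$ is closed and contains $[0,\infty)$. It is bounded by the upper and lower curves $A\pm i|B|$, and its complement is connected. For $z\notin I_u$ put
$$\ell_u(z)=\int_{I_u}\frac{d\zeta}{z-\zeta}.$$
Then
$$\operatorname{Re}\ell_u(z)=\log\frac{|z-\overline{\Psi(u)}|}{|z-\Psi(u)|},\qquad|\operatorname{Im}\ell_u(z)|\le\pi,\qquad\ell_u'(-q)=2i\operatorname{Im}\frac1{q+\Psi(u)}.$$
Define
$$W(z)=\lim_{T\to\infty}\int_0^T\big(\ell_u(z)-\ell_u(-1)\big)\frac{du}u,\qquad z\ne0.$$

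We claim that $W$ is well defined and continuous on $\mathbb C\setminus\{0\}$. Let $z$ range over a compact subset of this set.

- For small $u$, the difference $\ell_u(z)-\ell_u(-1)$ is $O(|B(u)|)$.
- For large $u$, it is $(z+1)\ell_u'(-1)+O(|\Psi(u)|^{-2})$, by Taylor's formula.
- On a compact $u$-interval its modulus is at most a constant plus $\big|\log|\operatorname{Re}z-A(u)|\big|$. By (7.4) it is bounded in $L^2(du)$, uniformly in $z$.

By (7.5) and (7.6) the two ends of the integral converge uniformly. The middle part is uniformly integrable, and $\ell_u$ is continuous at a given point for all but one $u$. This proves the claim.

Off $S$ the function $W$ is holomorphic. It satisfies $W(-1)=0$ and, by (7.6), $W'(-q)=2i\theta/q$. Therefore $W(z)=-2i\theta\operatorname{Log}(-z)$ off $S$. By continuity,
$$W(z)+2i\theta\operatorname{Log}z=\mp2\pi\theta\qquad\text{for }z=A(u)\pm i|B(u)|,\quad u>0.\tag{7.7}$$

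*Step 3. The real part is bounded.* Let $N=\operatorname{Re}W$, so that $N(\bar z)=-N(z)$. Let $m^\pm$ be the image of $du/u$, restricted to $\{\pm B>0\}$, under $A+i|B|$. In the upper half-plane, the distributional Laplacian of $N$ is $-2\pi(m^+-m^-)$.

We first show that $B$ does not change sign for large $u$. If $\theta>0$, then (7.7) shows that $B$ has no zero in $(0,\infty)$. Let $\theta=0$, and suppose that $\{B\ne0\}$ has a component $(u_1,u_2)$ with $0<u_1<u_2<\infty$. Then $N$ vanishes on the boundary of the corresponding part of $S$, and hence inside it. As $N$ also vanishes off $S$, it vanishes near points in the support of its Laplacian, which is impossible. So every component has $0$ or $\infty$ as an endpoint, and the claim follows.

Consequently the integral in (7.6) converges absolutely. It follows that $N=N^+-N^-$, where $N^\pm$ are the Green potentials of $m^\pm$ in the upper half-plane, and both are finite everywhere. By (7.7), $|N|\le2\pi\theta$ on the upper curve.

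The domination principle ([9], Section 1.V.10) says that a finite Green potential of a measure $m$ which is bounded $m$-a.e. by a nonnegative superharmonic function is bounded by it everywhere. It gives $N^\pm\le N^\mp+2\pi\theta$. Hence
$$|N|\le2\pi\theta\quad\text{on }\mathbb C\setminus\{0\}.\tag{7.8}$$
If $\theta=0$, then $m^+=m^-$. These measures are carried by disjoint sets, so $B\equiv0$ and $X$ is symmetric.

*Step 4. The conformal map.* Let $\theta>0$, and let $s$ be the sign of $B$. The interior $\Omega$ of $S$ is a Jordan domain on the Riemann sphere. Put $u(z)=A^{-1}(\operatorname{Re}z)$.

When $z$ crosses the interior of $I_u$ from left to right, $\ell_u(z)$ jumps by $2\pi is$. Thus $\ell_u(z)-2\pi is\,1_{\{u<u(z)\}}$ extends holomorphically to $\Omega$. Near a given point $z_0\in\Omega$, we make this correction for $u$ in a compact neighbourhood of $u(z_0)$ and integrate. This shows that $W(z)-2\pi is\log u(z)$ is holomorphic in $\Omega$. So is
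$$\Lambda(z)=\log u(z)-\frac{W(z)+2i\theta\operatorname{Log}z}{2\pi is}.$$
The function $\Lambda$ is continuous on $S\setminus\{0\}$, and $\operatorname{Im}\Lambda$ is bounded by (7.8). By (7.7),
$$\Lambda(\Psi(u))=\log u-i\theta,\qquad\Lambda\big(\overline{\Psi(u)}\big)=\log u+i\theta.\tag{7.9}$$

Let $\phi$ map the strip $|\operatorname{Im}\zeta|<1$ conformally onto $\Omega$, taking the real axis increasingly onto $(0,\infty)$. By Carathéodory's theorem it extends to a homeomorphism of the closures, with the two ends of the strip going to $0$ and $\infty$. The bounded harmonic function $\operatorname{Im}\Lambda\circ\phi$ equals $\mp s\theta$ on the lines $\operatorname{Im}\zeta=\pm1$. Hence $\Lambda(\phi(\zeta))=-s\theta\zeta+b$ for some real $b$. As $\log u$ increases along these lines, $s=-1$.

By (7.9), the function $\Phi(z)=\phi((\operatorname{Log}z-b)/\theta)$, with $\Phi(0)=0$, satisfies condition (c) of Theorem 3.1. $\square$

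*Scaling limits.* We use the classical compactness argument for Lévy triplets, keeping track of the mass that escapes to $\pm\infty$. Let $f$ be continuous on $[-\infty,\infty]$ and $C^2$ near $0$, with $f(0)=0$. Then
$$\mathcal L_xf=f'(0)\,\mathcal L_x\chi+\int\frac{f-f'(0)\chi}{\chi^2}\,dM_x,\qquad M_x(dy)=\frac{\sigma^2}{x^2}\delta_0(dy)+\chi^2(y)\,\Pi(x\,dy).\tag{7.10}$$
The integrand extends continuously to $[-\infty,\infty]$, and $M_x$ has mass $h(x)$.

Let $x_n\to\omega$, and let $t_nh(x_n)$ have a limit in $(0,\infty)$. Along a subsequence, $t_nM_{x_n}$ converges weakly on $[-\infty,\infty]$. The limit has masses $k^\pm$ at $\pm\infty$, and its part on $\mathbb R$ gives the Gaussian coefficient and the Lévy measure of a Lévy process $Y$. With $k=k^++k^-$,
$$t_nh(rx_n)\to h_Y(r)+k,\qquad t_n\overline\Pi^\pm(rx_n)\to\overline\Pi_Y^\pm(r)+k^\pm,\tag{7.11}$$
the latter at continuity points.

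Suppose in addition that
$$\mathcal L_x\chi=O(h(x)),\qquad x\to\omega.\tag{7.12}$$
Then we can choose the subsequence and the drift of $Y$ so that, for all $f$ as above,
$$t_n\mathcal L_{x_n}f\to\mathcal L^Yf+k^+f(\infty)+k^-f(-\infty).$$
We call $(Y,k^\pm)$ a *scaling limit*; $Y$ may be deterministic. In particular,
$$t_nD(rx_n)\to D_Y(r)+k^+-\rho k,\qquad r>0.\tag{7.13}$$

Let $X^{\le y}$ denote $X$ with its jumps of modulus greater than $y$ removed. If $K_n\to\infty$ slowly enough, then
$$t_n\overline\Pi^\pm(K_nx_n)\to k^\pm,\qquad x_n^{-1}X^{\le K_nx_n}_{st_n}\to Y_s\ \text{ in law},\quad s>0.\tag{7.14}$$
The first relation is a diagonal argument. It shows that the truncation removes exactly the masses at $\pm\infty$, so the second follows from [17], Theorem 8.7.

LEMMA 7.2. *Assume* (CV). *Then every limit in* (7.11) *has $\overline\Pi_Y(e^v)$ convex in $v$, and* (NA) *holds. Moreover, if $x_n\to\omega$, $t_n=1/h(x_n)$ and $K_n\to\infty$, then*
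$$\sup_{y\ge K_nx_n}t_n\,\Pi(\{w:y\le|w|\le2y\})\to0.\tag{7.15}$$

PROOF. By (CV) and (7.11), $\overline\Pi_Y(e^v)$ is midpoint convex at continuity points. It is monotone and right-continuous, hence convex, and in particular continuous.

If (NA) failed, there would be $\eta>0$, $\delta_n\downarrow0$ and $x_n\to\omega$ with $\overline\Pi(x_n)-\overline\Pi((1+\delta_n)x_n)\ge\eta h(x_n)$. A limit $\overline\Pi_Y$ would then jump at $1$, which is impossible.

If (7.15) failed along $y_n$, then $t_nh(y_n)$ would be bounded away from $0$ and at most $1$, and $y_n\to\omega$. A limit of $t_n\overline\Pi(e^vy_n)$ would be convex and nonconstant on $\mathbb R$. It would also be bounded by $1$, because $y_n/x_n\to\infty$. This is impossible. $\square$

PROOF OF THEOREM 3.3(a). Since $G'(0)>0$, (T) and (7.10) imply (7.12). By (7.13), letting $r\to\infty$, every scaling limit has $k^+=\rho k$ and $D_Y\equiv0$. There are two types of limit.

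*Type* I: $h_Y$ is unbounded. Then $Y_1$ has no atoms, and $\mathbb P(Y_1>0)=\rho$ by (3.3).

*Type* II: $h_Y$ is bounded. Then $Y$ has no Gaussian part and has finite jump rate $\lambda=h_Y(0+)$, possibly zero. Letting $r\downarrow0$ in $D_Y(r)=0$ shows that $Y$ has no drift and that its positive jumps have rate $\rho\lambda$. By (NA) and (7.11), $\Pi_Y$ has no atoms. So, given that $Y$ jumps in $[0,1]$, $Y_1$ has no atoms and is positive with probability $\rho$, by (3.3).

Let $t_n\to\omega$ be such that $\mathbb P(X_{t_n}>0)$ converges, and fix $m\in\mathbb N$. Choose $x_{n,j}\to\omega$ with
$$t_nh(x_{n,j})=j/m,\qquad1\le j\le m^2.$$
Pass to a subsequence along which all ratios $x_{n,j}/x_{n,j+1}$ converge in $[1,\infty]$, and group consecutive indices whose ratio has a finite limit. Taking one sequence from each group gives $z_n^1,\dots,z_n^L$ with $z_n^i/z_n^{i+1}\to\infty$. We may assume that each $(z^i_n,t_n)$ has a scaling limit $(Y^i,k_i^\pm)$.

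For $i<L$ we have $h_{Y^i}\le m$, so $Y^i$ is of type II, with some rate $\lambda_i$. By (7.11),
$$k_i\le j/m\le k_i+h_{Y^i}(0+)\qquad\text{for every $j$ in group }i.$$
With $k_0=\lambda_0=0$, it follows that
$$g_i:=k_i-k_{i-1}-\lambda_{i-1}\le1/m,\qquad1\le i\le L.$$
If $Y^L$ is of type II, then also $k_L+\lambda_L\ge m$.

Choose $K_n\to\infty$ so slowly that $K_n^2z_n^{i+1}<z_n^i$, that (7.14) holds at every scale $z_n^i$, and that at scales of type II
$$t_n\overline\Pi^\pm(z_n^i/K_n)\to k_i^\pm+\overline\Pi^\pm_{Y^i}(0+).$$
Put $z_n^0=\infty$. Let $J_n$ be the largest modulus of a jump in $[0,t_n]$, with $J_n=0$ if there is none. We distinguish the following events, ignoring those whose probability tends to zero. Conditioning on any of them does not affect the continuous part or the jumps below the range in question.

1. *$z_n^i/K_n<J_n\le K_nz_n^i$, with $Y^i$ of type II.* The rescaled intensity of the jumps in this range converges weakly to $\Pi_{Y^i}$. By (7.14) and independence, the rest of $X^{\le K_nz_n^i}_{t_n}/z_n^i$ tends to $0$ in probability. So the conditional probability of $X_{t_n}>0$ tends to $\rho$.

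2. *$K_nz_n^i<J_n\le z_n^{i-1}/K_n$.* The number of jumps in this range is Poisson with mean tending to $g_i$, and the mean number of positive ones tends to $\rho g_i$. If there is only one such jump, it determines the sign of $X_{t_n}$ with probability tending to one, by (7.14). Given at least one, the limiting probability of two or more is at most $g_i$. So the conditional probability of $X_{t_n}>0$ is within $1/m+o(1)$ of $\rho$.

3. *$J_n\le K_nz_n^L$, with $Y^L$ of type I.* The conditional probability of $X_{t_n}>0$ tends to $\rho$, by (7.14).

4. *$J_n\le z_n^L/K_n$, with $Y^L$ of type II.* The probability of this event tends to $e^{-k_L-\lambda_L}\le e^{-m}$.

These events form a partition. Hence $|\lim\mathbb P(X_{t_n}>0)-\rho|\le1/m+e^{-m}$, and $m$ was arbitrary. $\square$

PROOF OF THEOREM 3.3(b). By Lemma 7.2 and part (a), (T) implies (Sp). Now assume (Sp).

First, (7.12) holds. Otherwise choose $x_n\to\omega$ with $|\mathcal L_{x_n}\chi|/h(x_n)\to\infty$, and put $t_n=1/|\mathcal L_{x_n}\chi|$. Then $t_n\to\omega$, and along a subsequence $X_{t_n}/x_n$ tends to $1$ or to $-1$ in probability. This contradicts $0<\rho<1$.

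Let $x_n\to\omega$ and $t_n=1/h(x_n)\to\omega$ have the scaling limit $(Y,k^\pm)$, and choose $K_n$ as in (7.14). By (7.13) it suffices to prove $k^+=\rho k$ and $D_Y\equiv0$.

Fix $s>0$, and call a jump in $[0,st_n]$ *big* if its modulus exceeds $K_nx_n$. The number of big jumps is tight. By (7.15), the probability that two of them have moduli within any fixed factor of each other tends to zero. Together with (7.14), this shows that, outside an event of vanishing probability, $X_{st_n}$ has the sign of the largest big jump whenever there is one.

Let $\mu_n$ be the image of the signed measure
$$(1_{\{y>0\}}-\rho)\,1_{\{|y|>K_nx_n\}}\,t_n\Pi(dy)$$
under $y\mapsto t_n\overline\Pi(|y|)$. Decomposing according to the largest jump gives
$$\mathbb P(X_{st_n}>0)-\rho=s\int e^{-sv}\mu_n(dv)+e^{-ks}\Big(\mathbb P\big(X_{st_n}^{\le K_nx_n}>0\big)-\rho\Big)+o(1).\tag{7.16}$$
Along a subsequence, $\mu_n$ converges weakly to a signed measure $\mu$ on $[0,k]$ with total mass $k^+-\rho k$.

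The entire function $F(s)=\int e^{s(k-v)}\mu(dv)$ has exponential type and is bounded for $\operatorname{Re}s\le0$. By (Sp) and (7.16), $|F(s)|\le1/s$ for $s>0$. The Phragmén–Lindelöf principle in the two right quadrants shows that $F$ is bounded. So $F\equiv0$, and $F(0)=0$ gives $k^+=\rho k$.

Now (7.16) and (7.14) give
$$\mathbb P(Y_s>0)\le\rho\le\mathbb P(Y_s\ge0),\qquad s>0.$$
If $Y$ is deterministic, this forces $Y=0$. Otherwise, since $\overline\Pi_Y(e^v)$ is convex by Lemma 7.2, $Y_s$ has no atoms. So $\mathbb P(Y_s>0)=\rho$ for all $s>0$, and Theorem 3.2 applies. In both cases $D_Y\equiv0$. $\square$

PROOF OF COROLLARY 3.4. Take $t_n=1/h(x_n)$ in (7.11). Every limit has $k=0$ and $h_Y(r)=r^{-a}$. Since
$$r^2h_Y(r)=\sigma_Y^2+2\int_0^ry\,\overline\Pi_Y(y)\,dy,$$
this determines $\sigma_Y$ and gives $\overline\Pi_Y(r)=(1-a/2)r^{-a}$. Hence (CV) holds, and all limits have the same $\operatorname{Re}\Psi_Y$.

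If (Sp) holds, then so does (T), and every scaling limit is $\rho$-symmetric. By the last assertion of Theorem 3.1 there is only one such process $Y$. For each $r>0$, the process $(Y_{r^at}/r)_{t\ge0}$ is also $\rho$-symmetric and has the same function $h$. So $Y$ is strictly $a$-stable. By (7.14), $X_{1/h(x)}/x\to Y_1$ in law. The converse is immediate. $\square$

PROOF OF THEOREM 6.2. By [17], Theorem 17.5, $Z_\delta$ has the law of $\widetilde X_{1/\delta}$, where $\widetilde X$ is the Lévy process with exponent $\int_0^1\Psi(au)\,da/a$. Its functions $\overline\Pi$, $h$ and $D$ arise from those of $X$ by the transformation
$$f\mapsto\int_x^\infty f(y)\frac{dy}y.$$
In particular, its tail is convex in $\log x$. Part (a) follows from Theorem 3.2 and (3.3), and part (b) from Theorem 3.3(b), all applied to $\widetilde X$. $\square$

PROOF OF THEOREMS 2.1 AND 2.2. Let $X$ be compound Poisson with rate $1$ and jumps $\xi_i$. Then
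$$D(x)=\mathbb P(\xi+xC_\rho>0)-\rho,\qquad h(x)=\mathbb E\min\{1,\xi^2/x^2\}.$$

Under (i), Theorem 3.1 gives (3.2). As $\Pi$ is finite, $c=0$ and $\nu$ has mass $\mathbb P(\xi\ne0)$. This is (ii).

Under (ii), condition on the variables $\eta_i$. By (7.2) and (7.3), Lemma 7.1 applies to $Z$ with $F(z)=\prod_iE_\alpha(-(a_i\eta_iz)^\alpha)$. This gives (i) and (iii).

Under (iii), conditioning on the jump times shows that $Z=\int_0^Te^{-\delta s}dX_s$ satisfies $(1-\rho)\mathbb P(Z>0)=\rho\,\mathbb P(Z<0)$. If $\mathbb E\log^+|\xi|<\infty$, we may let $T\to\infty$. Since $Z_\delta$ has no atoms, $\mathbb P(Z_\delta>0)=\rho$, and Theorem 6.2(a) gives (i).

Finally, $\mathbb P(S_n>0)\to\rho$ clearly implies (Sp) for $X$ at $\infty$. Conversely, evaluating $X$ at exponential times shows that (Sp) makes $\mathbb P(S_n>0)$ converge to $\rho$ in the Abel sense. It then converges in the Cesàro sense by Karamata's theorem, and in the ordinary sense by [7]. So Theorem 2.2 follows from Theorem 3.3. $\square$
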